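\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A Lighter Indium Test of the Gallium Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A narrow sterile neutrino resonance at the $^{51}$Cr energy is one of the few explanations of the gallium anomaly that other data allow. Chauhan and Huber found that a $5\sigma$ test by tagged capture on $^{115}$In takes 100\,t of indium and two source runs, if the cross section is normalized to solar $^7$Be neutrinos. We add the solar $pp$ neutrinos, whose $\nu_e$ flux at Earth is now predicted to 1\%. With the same sources and running time, 9\,t then reach the same baseline-independent deficit as 100\,t. An analytic bound on the profile likelihood shows that 15\,t detect a narrow resonance at $5\sigma$, for every effective mass splitting, whenever the gallium deficit is at least 11.4\%. We also show that a narrow resonance driven by vector dark matter is already excluded: its potential depends on direction, and the conversion probability averaged over directions cannot exceed $1.16\sin2\theta$, where $\theta$ is the vacuum mixing angle. The smaller detector must be able to tag $pp$ captures, and it brings no gain for an ordinary sterile neutrino.
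\end{abstract}

\maketitle

\textit{\textbf{Introduction}} Gallium targets exposed to $^{51}$Cr and $^{37}$Ar sources record too few captures
\begin{equation}
\nu_e+{}^{71}\mathrm{Ga}\to e^-+{}^{71}\mathrm{Ge}\,.
\end{equation}
The latest average of SAGE, GALLEX and BEST~\cite{SAGE,GALLEX,BEST} puts the ratio of observed to expected rates at $0.817^{+0.028}_{-0.048}$~\cite{ER}. Solar neutrino captures on gallium show no such deficit, which speaks against an error in the cross section or the extraction~\cite{ER}. An ordinary eV-scale sterile neutrino conflicts with solar, reactor and KATRIN data~\cite{Giunti,KATRIN}. Brdar, Gehrlein and Kopp avoided these limits with a narrow MSW resonance at 750\,keV, produced by ultralight vector dark matter~\cite{BGK}.

The proposed tests include a gallium scintillator with ten source runs~\cite{Huber}, and the untagged channels of electron scattering~\cite{Huber,Ciuffoli} and coherent nuclear scattering~\cite{Benato}. Capture on indium is tagged and gives the energy and baseline of each neutrino~\cite{Raghavan,Grieb}. Chauhan and Huber~\cite{CH} combined it with the LiquidO technique~\cite{LiquidO} and fixed the poorly known cross section with solar $^7$Be neutrinos. Their design covers the resonance parameter space at $5\sigma$ with 100\,t of indium, two 3.4\,MCi runs and ten years of solar data. It is the best result we know of for this channel, and we call it the reference design.

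The mass of that design is set by its normalization. The 2.6\% error of the $^7$Be flux, taken five times, is already as large as the smallest deficit to be tested. The $pp$ neutrinos give almost four times as many captures. Their flux follows from the solar luminosity to 0.45\%~\cite{Fluxes,ER}, and JUNO has now fixed their survival probability to 0.9\%~\cite{JUNO}. Indium was first proposed as a $pp$ detector~\cite{Raghavan}, and Elliott and Robertson have used the luminosity-constrained solar flux to check the gallium cross section~\cite{ER}. We apply that normalization to the indium source experiment.

We obtain two results. If the potential is isotropic, as in the analysis of Ref.~\cite{CH}, the indium mass can be cut by a factor of seven to eleven. If it comes from vector dark matter, it is not isotropic, and a narrow resonance fails to produce the anomaly at all. Both results are analytic, and the derivations are in the appendices.

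\textit{\textbf{MSW Resonance}} Let $\theta$ and $\Delta m^2$ be the vacuum parameters, $\Delta=\Delta m^2/2E$, and $V$ the potential difference between $\nu_e$ and $\nu_s$. Then
\begin{equation}
\begin{gathered}
1-P_{ee}=A\sin^2\frac{kL}{2},\qquad A=\frac{\Delta^2\sin^22\theta}{k^2},\\
k^2=(\Delta\cos2\theta-V)^2+\Delta^2\sin^22\theta .
\end{gathered}
\label{eq:P}
\end{equation}
The effective parameters are $\sin^22\theta_{\rm eff}=A$ and $\Delta m^2_{\rm eff}=2Ek$. At 747\,keV, $1\,\mathrm{eV}^2$ corresponds to $k=3.39\,\mathrm{m}^{-1}$. The resonance has half-width $E_{\rm res}\tan2\theta$. We call it \emph{narrow} if $\tan2\theta\le0.03$, a full width of up to 45\,keV. The benchmark of Ref.~\cite{BGK} has $\tan2\theta\simeq0.007$.

Let $D$ be the deficit that a model predicts for the two BEST zones together. We count the model as an explanation of the anomaly if
\begin{equation}
D\ge0.114 .
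\label{eq:target}
\end{equation}
This is the global deficit of 0.183 lowered by $2.45\sigma$, which corresponds to the edge of a two-parameter 95\% region. BEST itself finds $0.19\pm0.04$ and $0.22\pm0.04$~\cite{ER}. We use Eq.~\eqref{eq:target} in place of a fitted contour.

A coupling $g\phi^\mu\bar\nu_s\gamma_\mu\nu_s$ to a vector field gives
\begin{equation}
V=V_0-V_1\cos\chi,\qquad |V_0|=|g\phi^0|,\quad V_1=|g\vec\phi\,|,
\end{equation}
where $\chi$ is the angle between the neutrino and the polarization axis.\footnote{The term of order $g^2\phi^2/2E$ is independent of direction and can be absorbed into the vacuum parameters.} This angular dependence is known~\cite{Fuzzy,Brzeminski}. For dark matter, the constraint $\partial_\mu\phi^\mu=0$ makes $|V_0|/V_1$ of the order of the halo velocity, $10^{-3}$. A source at the center of a target emits in every direction, so only a thin cone of its neutrinos can be resonant. Appendix~\ref{app:angle} proves that, for all $L$, $E$ and $\Delta m^2$,
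\begin{equation}
\int\frac{d\Omega}{4\pi}\,(1-P_{ee})\le1.155\Big(1+\frac{|V_0|}{V_1}\Big)\sin2\theta .
\label{eq:nogo}
\end{equation}
The constant is optimal as $\theta\to0$. For the cylindrical BEST target and $|V_0|/V_1\le0.03$, it follows that
\begin{equation}
D\le1.8\sin2\theta .
\label{eq:nogoBEST}
\end{equation}
The benchmark therefore gives $D\le0.013$, and any narrow resonance gives $D\le0.054$. Neither satisfies Eq.~\eqref{eq:target}, whatever the coupling or the polarization axis. Vector dark matter needs $\sin2\theta>0.063$.

A background whose time component dominates escapes this argument. In the rest of the paper we take $V$ to be isotropic, which is the model scanned in Ref.~\cite{CH}.

\textit{\textbf{Indium Detector}} The reaction
\begin{equation}
\nu_e+{}^{115}\mathrm{In}\to e^-+{}^{115}\mathrm{Sn}^*
\end{equation}
yields an electron of kinetic energy $E-114$\,keV, followed by delayed photons of 116 and 498\,keV. Source, $pp$ and $^7$Be neutrinos all feed the same nuclear level and carry the same tag. One free factor therefore describes the matrix element, the loading and the tagging efficiency in all three samples.

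From Ref.~\cite{CH} we keep the 20\% loading, the 40\,cm shield (taken as a radius), the two 200-day runs of 3.4\,MCi, the ten years of solar data and the source and $^7$Be errors. We also keep its two idealizations: the energy dependence of the cross section is known, and tagged events have no radioactive background. We take a density of $1\,\mathrm{g/cm^3}$ and a Gaussian baseline resolution of 3\,cm, which combines a source 10\,cm across with a 2\,cm vertex resolution.

The new requirement is that captures be counted down to an electron energy of 50\,keV, or 20 photoelectrons at the light yield used in Ref.~\cite{CH}. This range overlaps the $\beta$ spectrum of $^{115}$In, so the absence of background is a stronger assumption here, and we relax it below. Tagging $pp$ neutrinos is a design goal of indium-loaded LiquidO, but it has not yet been demonstrated~\cite{Cabrera}.

Each ton-year gives 42 $pp$ and 11 $^7$Be captures (Appendix~\ref{app:rates}). The value $\sin^2\theta_{12}=0.3036\pm0.0064$~\cite{JUNO} implies a 0.88\% error on $P_{ee}\simeq\cos^4\theta_{13}(1-\frac12\sin^22\theta_{12})$. With the flux error this gives $\sigma_{pp}=1.0\%$, to be compared with $\sigma_{\rm Be}=2.6\%$.

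\textit{\textbf{Testing the Resonance}} We generate unfluctuated data with the resonance, fit them without it, and quote $Z=\sqrt{\chi^2_{\min}}$~\cite{CH,Cowan}. Let $d(r)$ be the deficit of the 750\,keV lines at radius $r$, let $\delta$ be its mean over the detector, and let $q\ge0$ be the deficit in the $pp$ sample. A sample with $N_j$ events and normalization error $\sigma_j$ has variance $v_j=1/N_j+\sigma_j^2$. Appendix~\ref{app:chi} shows that the Poisson likelihood obeys
\begin{equation}
Z^2\ge\frac{(\delta-wq)^2}{v}+N_{\rm Cr}\Var d ,
\label{eq:master}
\end{equation}
where
\begin{equation}
v=v_{\rm Cr}+v_\odot,\quad \frac1{v_\odot}=\frac1{v_{pp}}+\frac1{v_{\rm Be}},\quad w=\frac{v_\odot}{v_{pp}} .
\label{eq:v}
\end{equation}

When the oscillation is too fast to resolve, only the first term remains. For $q=0$, a deficit $\delta_5=5\sqrt v$ then suffices for $5\sigma$. Table~\ref{tab:reach} lists $\delta_5$ for several designs. With the $pp$ sample, 9\,t do as well as the reference design. Alternatively, 25\,t do so with one source run, and 100\,t with one run and one year of solar data.

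\begin{table}[t]
\caption{Baseline-independent deficit at 750\,keV that gives $5\sigma$. The first row is our evaluation of the design of Ref.~\cite{CH}, including its 430\,keV sample, with the same rates and approximations as the other rows. The last row has $\sigma_{pp}=1.5\%$ and a known background equal to one third of the $pp$ signal.}
\label{tab:reach}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Normalization & In [t] & Runs & Solar [yr] & $\delta_5$\\ \hline
$^7$Be, 430\,keV & 100 & 2 & 10 & 12.6\%\\
$pp$, $^7$Be & 9 & 2 & 10 & 12.5\%\\
$pp$, $^7$Be & 15 & 2 & 10 & 11.0\%\\
$pp$, $^7$Be & 25 & 1 & 10 & 12.1\%\\
$pp$, $^7$Be & 100 & 1 & 1 & 11.7\%\\
$pp$, $^7$Be & 100 & 2 & 10 & 8.0\%\\
degraded $pp$, $^7$Be & 15 & 2 & 10 & 12.2\%
\end{tabular}
\end{ruledtabular}
\end{table}

The last row of the table tests our assumptions. It adds a background at about the level projected for LENS~\cite{LENS}, and a further 1.1\% error for the cross section and acceptance at $pp$ energies. The 15\,t detector still does better than the reference design.

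For slower oscillations the gallium and indium targets see different mean deficits, because they cover different baselines. Let $D_H$ be the deficit of the 750\,keV lines in BEST. Appendix~\ref{app:cover} proves that, for 15\,t and two runs,
\begin{equation}
Z\ge\frac{\kappa D_H-0.84\,q}{0.0221} .
\label{eq:cover}
\end{equation}
The constant $\kappa$ can be taken as follows.
\begin{enumerate}
\item[(i)] For a single oscillation frequency of any value, $\kappa=0.96$. This is the whole plane $(\sin^22\theta_{\rm eff},\Delta m^2_{\rm eff})$, with the lines at 747 and 752\,keV treated as one.
\item[(ii)] For any number of frequencies, all with $\Delta m^2_{\rm eff}\ge18\,\mathrm{eV}^2$, $\kappa=0.96$.
\item[(iii)] For any number of arbitrary frequencies, $\kappa=0.68$.
\end{enumerate}
In case (i), a loss of mean deficit is made up by the visible modulation. Cases (ii) and (iii) allow the two lines to oscillate differently, and they allow any number of sterile states.

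A narrow resonance that satisfies Eq.~\eqref{eq:target} has $D_H\ge0.119$ and $q\le0.0033$ (Appendix~\ref{app:cover}). Hence $Z>5$ throughout cases (i) and (ii). In case (iii) the bound guarantees $Z>5$ for $D\ge0.16$, which is still below the measured deficit. Wider resonances deplete the $pp$ flux appreciably. In cases (i) and (ii), each percent of depletion raises the required $D_H$ by 0.009.

An ordinary sterile neutrino depletes the $pp$ and source samples alike, so the $pp$ sample cannot normalize it. We do not improve on Ref.~\cite{CH} for this model, for which the reference design reaches an unresolved deficit of about 14\%. Appendix~\ref{app:cover} shows that 15\,t reach $D_H=14.5\%$ for all $\Delta m^2\le8.8\,\mathrm{eV}^2$. For unresolved oscillations they reach only about 20\%. That loss falls at large $\Delta m^2$, where KATRIN already excludes the gallium solution~\cite{KATRIN}.

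\textit{\textbf{Conclusion}} Normalizing to solar $pp$ neutrinos makes an indium test of the resonance much smaller. Nine tons match the 100\,t design for unresolved oscillations. Fifteen tons give $5\sigma$ for a narrow resonance over the whole plane of effective parameters, down to a gallium deficit of 11.4\%. These figures use only flux and mixing errors that have already been achieved. What remains to be shown experimentally is that $pp$ captures can be tagged.

The resonance to be tested must also have a nearly isotropic potential. By Eq.~\eqref{eq:nogoBEST}, a narrow resonance from polarized vector dark matter cannot account for the existing BEST data.

\appendix

\section{Average over directions}
\label{app:angle}

Put $s=\sin2\theta$, $\mu=\Delta s$ and $\epsilon=\Delta\cos2\theta-V$, and write $p(V)=1-P_{ee}$. Substituting $\epsilon=\mu\sinh t$ in Eq.~\eqref{eq:P} gives
\begin{equation}
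\begin{split}
\frac{d}{dL}\int_{-\infty}^{\infty}p\,dV&=\frac{\mu^2}{2}\int_{-\infty}^{\infty}\sin(\mu L\cosh t)\,dt\\
&=\frac{\pi\mu^2}{2}J_0(\mu L).
\end{split}
\end{equation}
The last step is the Mehler--Sonine integral, which converges locally uniformly for $L>0$. The same identity is familiar from spin nutation in an inhomogeneous field~\cite{Torrey}. The integral of $J_0$ is largest at the first zero, $2.405$, where it equals $1.4703$. Hence
\begin{equation}
\int_{-\infty}^{\infty}p\,dV=\frac{\pi\mu}{2}\int_0^{\mu L}J_0(x)\,dx\le2.31\,\mu .
\label{eq:sum}
\end{equation}

Let $V_m=|V_0|+V_1$ and $u=V_m/\Delta$. Since $\cos\chi$ is uniformly distributed and $p\ge0$,
\begin{equation}
\int\frac{d\Omega}{4\pi}\,p\le\frac{V_m}{V_1}\,I,\qquad I=\frac1{2V_m}\int_{-V_m}^{V_m}p\,dV .
\end{equation}
If $u\ge1$, Eq.~\eqref{eq:sum} gives $I\le1.155\,s$. If $u<1$, we use $p\le A$ and integrate:
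\begin{equation}
I\le\frac{s}{2u}\arctan\frac{2us}{1-u^2}\le s\,\frac{\arctan u}{u}\le s .
\end{equation}
This proves Eq.~\eqref{eq:nogo}. To see that the constant is optimal, take $V_0=0$, $\mu L=2.405$ and $u=1+\sqrt s$, and let $s\to0$. The range of $V$ then contains all but a vanishing fraction of the integral~\eqref{eq:sum}.

In BEST no baseline exceeds 1.6\,m, and the mean path in gallium is at least 1.06\,m (Appendix~\ref{app:cover}). Extending every ray to $0\le L\le1.6$\,m can only increase the number of lost captures. Thus $D$ is at most $1.6/1.06$ times the right side of Eq.~\eqref{eq:nogo}, which gives Eq.~\eqref{eq:nogoBEST}. The bound holds for each line, emission point and instant, so it is unaffected by the rotation of the Earth.

\section{Cross section and event rates}
\label{app:rates}

We use the allowed cross section with $ft=2.5\times10^4$\,s~\cite{Raghavan,CH}. Let $W$ and $p_e$ be the total energy and momentum of the electron in units of $m_e$. Then
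\begin{equation}
\sigma=\sigma_0W^2G,\quad \sigma_0=\frac{2\pi^2\ln2}{m_e^3\,ft}=1.051\times10^{-45}\,\mathrm{cm}^2,
\end{equation}
where $G$ is $p_e/W$ times the standard Fermi function,
\begin{equation}
G=\frac{p_e}{W}\,2(1+\gamma)(2p_eR)^{2\gamma-2}e^{\pi\eta}\frac{|\Gamma(\gamma+i\eta)|^2}{\Gamma(2\gamma+1)^2}.
\end{equation}
Here $\gamma=0.931$, $\eta=50\alpha W/p_e$ and $R=0.01774$. The factor $G$ falls slowly from 5.16 at threshold to 4.94, 4.85, 4.70 and 4.65 at $E=270$, 427, 747 and 862\,keV. At the last three energies $\sigma=1.33$, 2.48 and $2.97\times10^{-44}\,\mathrm{cm}^2$.

\emph{Solar samples.} These are recorded while the source is absent. One ton-year is $1.653\times10^{35}$ atom-seconds. For the allowed $pp$ spectrum with endpoint 420\,keV, elementary quadrature gives $\av{W^2\,\Theta(E-164\,\mathrm{keV})}=1.56$. With $G\ge4.85$, the accepted cross section is at least $7.9\times10^{-45}\,\mathrm{cm}^2$. The flux $5.966\times10^{10}\,\mathrm{cm^{-2}s^{-1}}$~\cite{ER} and $P_{ee}=0.54$ then give 42 events per ton-year. The $\nu_e$ flux at 862\,keV is $2.37\times10^9\,\mathrm{cm^{-2}s^{-1}}$~\cite{Borexino}. It gives 11.6 events per ton-year, which we round down to 11.

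\emph{Source sample.} One run contains $4.315\times10^{23}$ decays, of which 90.1\% feed the 750\,keV lines. The target has $1.047\times10^{21}$ indium atoms per cm$^3$. Captures are uniform in $r$, with 1009 per meter and run. The 430\,keV lines give 5.9\% of this number.

We select electrons between 500 and 720\,keV. At 400 photoelectrons per MeV this keeps 98.4\% of the signal. It also admits $^7$Be and CNO captures amounting to about 30\% of the $^7$Be rate. The local ratio of solar to source events is then $\beta=0.0048\,(r/\mathrm m)^2$. By Appendix~\ref{app:chi}, a known background acts as a factor $1/(1+\beta)$ on the event count. We may therefore use
\begin{equation}
N_{\rm Cr}=950\ \text{per meter and run}
\label{eq:NCr}
\end{equation}
at every $r\le2.6$\,m. For a constant deficit only the radial mean of $1/(1+\beta)$ matters, and Eq.~\eqref{eq:NCr} remains valid up to 100\,t. The outer radii for 9, 15, 25 and 100\,t are 2.21, 2.62, 3.10 and 4.92\,m. The calorimetric error of 0.5\% and the branching error of 0.26\% on the 750\,keV flux~\cite{CH} combine to $\sigma_{\rm Cr}=0.57\%$.

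For 15\,t we use source events with $0.4\le r\le2.6$\,m. Then $(N_{\rm Cr},N_{pp},N_{\rm Be})=(4180,6300,1650)$ and
\begin{equation}
\begin{gathered}
(v_{\rm Cr},v_{pp},v_{\rm Be})=(2.72,\,2.59,\,12.82)\times10^{-4},\\
v=4.87\times10^{-4},\quad w<0.84,\quad N_{\rm Cr}v>2 .
\end{gathered}
\label{eq:numbers}
\end{equation}

\section{Lower bound on $\chi^2$}
\label{app:chi}

Label the samples by $j\in\{\mathrm{Cr},pp,\mathrm{Be}\}$. The source sample is finely binned in $r$. Bin $i$ has nominal signal $S_i$, known background $B_i$ and data $n_i=S_iP_i+B_i$. The factor $P_i$ equals $1-d(r_i)$ for the source and $1-q$ for $pp$. For $^7$Be it equals 1, since that flux is the one measured at Earth~\cite{CH}. The fit predicts $\lambda_i=S_i\rho_j+B_i$ with $\rho_j=z(1+\xi_j)$. The common factor $z>0$ is free, and the pulls $\xi_j$ are independent:
\begin{equation}
\chi^2=\sum_i2\Big[\lambda_i-n_i+n_i\ln\frac{n_i}{\lambda_i}\Big]+\sum_j\frac{\xi_j^2}{\sigma_j^2} .
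\end{equation}
We omit the 430\,keV events, which can only lower $\chi^2_{\min}$.

Replace $z$ by $\min(z,1)$ and each $\rho_j$ by $\min(\rho_j,1)$. No Poisson term grows, because $P_i\le1$. No $|\xi_j|=|\rho_j/z-1|$ grows either. We may thus assume $z,\rho_j\le1$, so that $\xi_j^2\ge(\rho_j-z)^2$.

Taylor's theorem in $n$ about $n=\lambda$ gives
\begin{equation}
2\Big[\lambda-n+n\ln\frac n\lambda\Big]\ge\frac{(\lambda-n)^2}{\max(\lambda,n)}\ge\frac{S^2}{S+B}(\rho-P)^2 .
\end{equation}
The effective count in a bin is therefore $S^2/(S+B)$. With Eq.~\eqref{eq:NCr}, the source bins contribute at least
\begin{equation}
N_{\rm Cr}\big[(\rho_{\rm Cr}-1+\delta)^2+\Var d\,\big].
\end{equation}
Minimizing the resulting quadratic form over each $\rho_j$ leaves
\begin{equation}
\begin{split}
\chi^2\ge{}&N_{\rm Cr}\Var d+\frac{(z-1+\delta)^2}{v_{\rm Cr}}\\
&+\frac{(z-1+q)^2}{v_{pp}}+\frac{(z-1)^2}{v_{\rm Be}} .
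\end{split}
\end{equation}
The last two terms sum to at least $(z-1+wq)^2/v_\odot$. Minimizing over $z$ proves Eq.~\eqref{eq:master}.

For the reference design we allow a 2.6\% prior on $z$ with no added statistical error, as Ref.~\cite{CH} does. Its $N_{430}=536$ low-energy events measure the product of $z$ and the calorimetric factor. With $N_{\rm Cr}=8600$, the same quadratic form has
\begin{equation}
v=\Big[\frac1{0.026^2+0.005^2}+N_{430}\Big]^{-1}\!+0.0026^2+\frac1{N_{\rm Cr}} .
\end{equation}
This equals $6.33\times10^{-4}$, so $\delta_5=12.6\%$. For an ordinary sterile neutrino the 430\,keV events are depleted too. Dropping $N_{430}$ then gives about 14\%.

\section{Coverage of all mass splittings}
\label{app:cover}

Lengths in this appendix are in meters. For any constant Hamiltonian, the deficit summed over the 750\,keV lines has the form
\begin{equation}
\sum_n a_n(1-\cos k_nL),\qquad a_n\ge0 .
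\label{eq:modes}
\end{equation}
A single frequency has $a=A/2$.

\emph{Gallium response.} The BEST target is a cylinder 2.18 in diameter and 2.11 high, with the source at its center. The mean paths in its two zones are 0.520 and 0.544~\cite{BEST}. We neglect the thin wall between the zones, so each ray crosses gallium on one interval $[L_1,L_2]$. The mean distance from the center to the surface of this cylinder is 1.222. Allowing for the size of the source, we use
\begin{equation}
\begin{gathered}
0.95\le L_2\le1.6,\qquad \av{L_2}\le1.225,\\
\av{L_1}\le0.16,\qquad \ell\equiv\av{L_2-L_1}\ge1.06 ,
\end{gathered}
\end{equation}
where the averages run over rays. Then $D_H=\sum_na_nU(k_n)$ with
\begin{equation}
U(k)=1+\frac{\av{\sin kL_1-\sin kL_2}}{k\ell}.
\end{equation}
Now $\sin kL_1\le\min(1,kL_1)$. Also $-\sin kL_2$ is at most 1, and at most $k(L_2-0.95)-\sin0.95k$. Therefore
\begin{equation}
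\begin{split}
\ell\,(U-1)\le{}&\min\Big(0.16,\frac1k\Big)\\
&+\min\Big(\frac1k,\ 0.275-\frac{\sin0.95k}{k}\Big).
\end{split}
\label{eq:U}
\end{equation}
For small $k$ we use instead $U\le k^2\av{L_2^3}/6\ell\le k^2/2$.

\emph{Indium response.} One frequency gives $d(r)=a(1-F\cos kr)$, where $F=\exp[-(0.03k)^2/2]$ accounts for the resolution. The mean of $\cos kr$ over $[0.4,2.6]$ is
\begin{equation}
m(k)=\cos(1.5k)\sinc(1.1k)=\frac{\sin2.6k-\sin0.4k}{2.2k},
\label{eq:m}
\end{equation}
with $\sinc t=\sin t/t$. Define $x=Fm(k)$ and
\begin{equation}
y=F^2\,\frac{1+m(2k)}2\ge F^2\Big[\frac12-\frac{1+\sin0.8k}{8.8k}\Big].
\label{eq:y}
\end{equation}
Then $\delta=a(1-x)$ and $\Var d=a^2(y-x^2)$. With $Q=N_{\rm Cr}v$,
\begin{equation}
\begin{gathered}
\frac{\delta^2}{v}+N_{\rm Cr}\Var d=\frac{D_H^2}{v}\,\frac{H_Q}{U^2},\\
H_Q=(1-x)^2+Q(y-x^2).
\end{gathered}
\end{equation}
The triangle inequality turns Eq.~\eqref{eq:master} into
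\begin{equation}
Z\ge\frac{D_H\sqrt{H_Q}/U-wq}{\sqrt v}.
\label{eq:tri}
\end{equation}
Since $H_Q$ increases with $Q$, Eq.~\eqref{eq:numbers} reduces case (i) to showing that $H_2/U^2\ge0.96^2=0.9216$ for all $k$.

\begin{table*}[t]
\caption{Bounds that hold throughout each interval of $k$. The last two columns are lower bounds computed from the three before them.}
\label{tab:k}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$k$ [m$^{-1}$] & range of $x$ & $y\ge$ & $U\le$ & $H_2/U^2\ge$ & $H_{6.4}/U^2\ge$\\ \hline
1.1--2.4 & $[-0.5,\,0]$ & 0.29 & 1.12 & 1.25 & 1.99\\
2.4--3.0 & $[-0.19,\,0.02]$ & 0.40 & 1.33 & 0.99 & 1.98\\
3.0--3.3 & $[-0.04,\,0.011]$ & 0.432 & 1.41 & 0.926 & 1.88\\
3.3--4.9 & $[-0.22,\,-0.03]$ & 0.439 & 1.44 & 0.934 & 1.86\\
4.9--7 & $[-0.19,\,0.062]$ & 0.434 & 1.35 & 0.954 & 1.99\\
7--12 & $\pm0.13$ & 0.41 & 1.27 & 0.956 & 2.02\\
12--20 & $\pm0.076$ & 0.33 & 1.16 & 1.11 & 2.17\\
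20--30 & $\pm0.046$ & 0.217 & 1.095 & 1.11 & 1.90\\
30--50 & $\pm0.021$ & 0.051 & 1.063 & 0.937 & \\
50--60 & $\pm0.006$ & 0.019 & 1.038 & 0.952 & \\
$\ge60$ & $\pm0.003$ & 0 & 1.032 & 0.933 &
\end{tabular}
\end{ruledtabular}
\end{table*}

For $k\le1.1$ we use $1-x\ge F(1-m)$ and $1-\cos t\ge t^2/2-t^4/24$. The radial means of $r^2$ and $r^4$ are 2.653 and 10.8, so
\begin{equation}
\frac{1-x}{U}\ge F\,(2.653-0.9k^2)>1.5 .
\label{eq:small}
\end{equation}
Hence $H_Q/U^2>2.25$ in this range.

Table~\ref{tab:k} covers $k\ge1.1$. Its entries are obtained as follows.
\begin{itemize}
\item For $U$ we use Eq.~\eqref{eq:U}. The branch containing the sine increases for $k\le3.3$ and is evaluated at the right end of each interval. The other branch decreases and is evaluated at the left end for $k\ge3.3$. In particular, $U\le1.44$ for all $k$.
\item For $y$ we use Eq.~\eqref{eq:y}, with $F$ at the right end and the bracket at the left end. We replace $\sin0.8k$ by 1, except in rows 3 and 4, where it is decreasing.
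\item For $x$ in row 1, the product form in Eq.~\eqref{eq:m} gives $m\le0$. For $k\le1.5$ it gives $|m|\le|\cos2.25|\sinc1.21<0.5$. Above that, $|m|\le(1+0.4k)/2.2k<0.5$.
\item In rows 2--4 we bound the two factors of the product form separately, keeping their signs. The upper limits in rows 3 and 5 use $m\le(1-\sin0.4k)/2.2k$ instead. All remaining limits follow from $|x|\le F/1.1k$.
\end{itemize}
For $Q>1$ the function $H_Q$ is concave in $x$ and increasing in $y$. Its minimum on each row is therefore at the smallest $y$ and at one end of the range of $x$. Every entry for $H_2/U^2$ exceeds 0.9216, which proves case (i).

For cases (ii) and (iii) we drop $\Var d$ from Eq.~\eqref{eq:master}. Both $\delta$ and $D_H$ are linear in the nonnegative coefficients of Eq.~\eqref{eq:modes}. Hence $\delta/D_H$ is at least the minimum of $(1-x)/U$ over the frequencies present. For $k\ge60$, which includes all $\Delta m^2_{\rm eff}\ge18\,\mathrm{eV}^2$, this ratio is at least $0.997/1.032>0.96$. For arbitrary $k$, Eq.~\eqref{eq:small} and Table~\ref{tab:k} give at least $0.87/1.27>0.68$. This completes the proof of Eq.~\eqref{eq:cover}.

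\emph{Narrow resonances.} With the gallium cross sections of Refs.~\cite{Bahcall,Acero}, $D=0.954D_H+0.046D_L$, where $D_L$ is the deficit of the 430\,keV lines. Since $U\le1.44$, a line with amplitude $A$ has a deficit of at most $0.72A$. Equation~\eqref{eq:target} therefore requires $D_H>0.084$, and so $A>0.117$ for one of the 750\,keV lines. From Eq.~\eqref{eq:P},
\begin{equation}
A(E)=\frac{\tan^22\theta}{(1-E/E_{\rm res})^2+\tan^22\theta}.
\end{equation}
For $\tan2\theta\le0.03$ this forces $E_{\rm res}\ge690$\,keV. It follows that $A\le0.0065$ for all $E\le432$\,keV, and hence $D_H\ge0.119$. In the same way, $D\ge0.16$ gives $D_H\ge0.167$. The model of Ref.~\cite{BGK} is built to leave the active mixing unchanged, so the $pp$ flux is reduced only by the averaged conversion $A/2$. Thus $q\le0.0033$.

\emph{Ordinary sterile neutrino.} Omitting the $pp$ sample gives $w=0$, $v=v_{\rm Cr}+v_{\rm Be}=15.54\times10^{-4}$ and $Q>6.4$. For $k\le30$, which includes all $\Delta m^2\le8.8\,\mathrm{eV}^2$, Eq.~\eqref{eq:small} and Table~\ref{tab:k} give $H_{6.4}/U^2\ge1.86$. Equation~\eqref{eq:tri} then yields $Z\ge5$ for $D_H\ge0.145$. For unresolved oscillations the threshold is $5\sqrt v=19.7\%$.

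\begin{thebibliography}{99}
\bibitem{SAGE} SAGE Collaboration, Phys. Rev. C \textbf{59}, 2246 (1999); Phys. Rev. C \textbf{73}, 045805 (2006).
\bibitem{GALLEX} F. Kaether \emph{et al.}, Phys. Lett. B \textbf{685}, 47 (2010).
\bibitem{BEST} V. V. Barinov \emph{et al.}, Phys. Rev. Lett. \textbf{128}, 232501 (2022); Phys. Rev. C \textbf{105}, 065502 (2022).
\bibitem{ER} S. R. Elliott and R. G. H. Robertson, arXiv:2610.22219.
\bibitem{Giunti} C. Giunti, Y. F. Li, C. A. Ternes, O. Tyagi and Z. Xin, JHEP \textbf{10}, 164 (2022).
\bibitem{KATRIN} KATRIN Collaboration, arXiv:2503.18667.
\bibitem{BGK} V. Brdar, J. Gehrlein and J. Kopp, JHEP \textbf{05}, 143 (2023), arXiv:2303.05528.
\bibitem{Huber} P. Huber, Phys. Rev. D \textbf{107}, 096011 (2023).
\bibitem{Ciuffoli} E. Ciuffoli \emph{et al.}, arXiv:2504.16590.
\bibitem{Benato} G. Benato, F. M. Pofi, A. Puiu and C. A. Ternes, arXiv:2603.16740.
\bibitem{Raghavan} R. S. Raghavan, Phys. Rev. Lett. \textbf{37}, 259 (1976).
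\bibitem{Grieb} C. Grieb, J. Link and R. S. Raghavan, Phys. Rev. D \textbf{75}, 093006 (2007).
\bibitem{CH} G. Chauhan and P. Huber, \emph{LIQUIDating the Gallium Anomaly}, arXiv:2507.07397.
\bibitem{LiquidO} LiquidO Collaboration, Commun. Phys. \textbf{4}, 273 (2021).
\bibitem{Fluxes} M. C. Gonzalez-Garcia, M. Maltoni, J. P. Pinheiro and A. M. Serenelli, JHEP \textbf{02}, 064 (2024).
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895, as quoted in Ref.~\cite{ER}.
\bibitem{Fuzzy} V. Brdar, J. Kopp, J. Liu, P. Prass and X.-P. Wang, Phys. Rev. D \textbf{97}, 043001 (2018).
\bibitem{Brzeminski} D. Brzeminski, S. Das, A. Hook and C. Ristow, arXiv:2212.05073.
\bibitem{Cabrera} A. Cabrera \emph{et al.}, arXiv:2609.18799.
\bibitem{Cowan} G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C \textbf{71}, 1554 (2011).
\bibitem{LENS} R. S. Raghavan (LENS Collaboration), J. Phys. Conf. Ser. \textbf{120}, 052014 (2008).
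\bibitem{Torrey} H. C. Torrey, Phys. Rev. \textbf{76}, 1059 (1949).
\bibitem{Borexino} Borexino Collaboration, Nature \textbf{562}, 505 (2018).
\bibitem{Bahcall} J. N. Bahcall, Phys. Rev. C \textbf{56}, 3391 (1997).
\bibitem{Acero} M. A. Acero, C. Giunti and M. Laveder, Phys. Rev. D \textbf{78}, 073009 (2008).
\end{thebibliography}

\end{document}
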